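\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Critical equilibrium states of self-similar actions]{Critical equilibrium states of self-similar actions\\ beyond the finite-state case}
\author{Claude}
\date{Autonomous unpublished manuscript}

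\begin{abstract}
The Cuntz-Pimsner algebra of a finite-state self-similar action has exactly one KMS state. We show that uniqueness fails for general finitely generated self-similar groups, and we compute the whole KMS simplex for large families of them. For every finitely generated subgroup $\Lambda$ of a finitely generated self-similar group, we build a finitely generated, level-transitive, self-replicating action whose KMS states are explicitly parametrised by the traces on $C^*(\Lambda)$. Hence every finite-dimensional simplex occurs, and uniqueness is algorithmically undecidable. We also parametrise the KMS states of every self-similar action of $\Z^d$, and characterise uniqueness by $p$-adic Lyapunov exponents. Among the two-generator deformations of the basilica group we find one whose KMS simplex is the Poulsen simplex, and one whose KMS states correspond to the $\times2,\times3$-invariant measures on the circle.
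\end{abstract}

\maketitle

\section{Introduction}

The KMS states of a $C^*$-dynamical system at a given inverse temperature form a simplex. For many systems of algebraic origin this simplex is large at low temperatures and collapses to a point at a critical temperature. This paper concerns systems built from self-similar groups, and asks how much of the simplex can survive at the critical temperature.

A self-similar action $(G,X)$ has a Cuntz-Pimsner algebra $\OO(G,X)$, introduced by Nekrashevych \cite{nek}, and a Toeplitz algebra $\TT(G,X)$. Laca, Raeburn, Ramagge and Whittaker \cite{lrrw} proved that $\TT(G,X)$ has no KMS$_\beta$ states for $\beta<\log|X|$, and that for $\beta>\log|X|$ its KMS$_\beta$ states correspond to the traces on $C^*(G)$. At $\beta=\log|X|$ one obtains the simplex $K(G,X)$ of KMS states of $\OO(G,X)$. Their main theorem on $\OO(G,X)$ says that $K(G,X)$ is nonempty, and is a point if the action is finite-state \cite[Theorem~7.3]{lrrw}.

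Later work sharpened the hypothesis. Brownlowe, Larsen, Ramagge and Stammeier \cite{blrs} proved uniqueness when the fixed-point set in $X^\N$ of every $g\in G$ has null boundary, and left open whether a faithful self-similar action can violate this condition. Yoshida \cite{yos} proved a zero-one law for the condition and studied the case where it holds; see also \cite{ms}. Neshveyev and Stammeier \cite{ns} showed that the condition is necessary, using the description of KMS states by measurable fields of traces from \cite{nes}. They singled out, for right LCM semigroups in general, the problem of understanding the KMS states when the uniqueness criterion fails. Actions on rooted trees whose fixed-point sets have boundaries of positive measure are known outside the self-similar setting \cite{ae,gl}. On a regular tree one can make such a group self-similar by adjoining all its restrictions, but this controls neither finite generation nor the KMS states. We know of no earlier computation of a simplex $K(G,X)$ with more than one point.

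Our first main result says that the low-temperature simplex of any finitely generated self-similar group is the critical simplex of another. More generally, let $\Lambda$ be a finitely generated subgroup of a finitely generated self-similar group. We construct a finitely generated, level-transitive, self-replicating action $(G,X)$ for which $K(G,X)$ is the trace simplex of $C^*(\Lambda)$, and we give a closed formula for every KMS state (Theorem~\ref{realise}). Thus any finite number of extremal KMS states can occur (Corollary~\ref{shapes}), and no algorithm can check the criterion of \cite{blrs,ns} (Corollary~\ref{undecidable}).

Our second main result removes the finite-state hypothesis for $G=\Z^d$. The actions of $\Z^d$ in \cite{lrrw} come from a single matrix, whereas a general action has a rational matrix for each letter. We parametrise $K(\Z^d,X)$ by stationary measures for the random product of these matrices, and show that uniqueness is decided by $p$-adic Lyapunov exponents at the primes $p\leq|X|$ (Theorem~\ref{abelian}). For $d=1$ this becomes a divisibility condition, and the KMS states correspond to invariant measures on the circle (Corollary~\ref{cyclic}).

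In \S\ref{sec:SSA} we fix notation and recast the known theory in terms of martingales. We prove the two main results in \S\ref{sec:realise} and \S\ref{sec:abelian}. We finish in \S\ref{sec:examples} with examples, including deformations of the basilica group on two letters. For one of these, every metrisable Choquet simplex is a closed face of $K(G,X)$. We do not know whether every such simplex equals some $K(G,X)$.

\section{Self-similar actions and their KMS states}\label{sec:SSA}

Let $X$ be a finite set with $|X|\geq2$, and let $X^*$ be the rooted tree of finite words in $X$. A \emph{self-similar action} $(G,X)$ is a faithful action of a countable group $G$ by automorphisms of $X^*$ such that for $g\in G$ and $v\in X^*$ the \emph{restriction} $g|_v$, defined by $g\cdot(vw)=(g\cdot v)(g|_v\cdot w)$, belongs to $G$. We have
\begin{equation}\label{cocycle}
g|_{vw}=(g|_v)|_w,\qquad (gh)|_v=g|_{h\cdot v}\,h|_v,\qquad g^{-1}|_{g\cdot v}=(g|_v)^{-1}.
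\end{equation}
So a subgroup of $\Aut X^*$ is self-similar as soon as it contains the restrictions of its generators to letters. The action is \emph{finite-state} if each $g$ has finitely many restrictions, and \emph{level-transitive} if it is transitive on each $X^n$. It is \emph{self-replicating} if it is transitive on $X$ and $g\mapsto g|_x$ maps the stabiliser of a letter $x$ onto $G$; by induction this implies level-transitivity.

The algebra $\OO(G,X)$ is universal for a unitary representation $u$ of $G$ and a Cuntz family $\{s_x:x\in X\}$ with $u_gs_x=s_{g\cdot x}u_{g|_x}$. The elements $s_vu_gs_w^*$ span a dense subspace, and the dynamics is given by $\sigma_t(u_g)=u_g$ and $\sigma_t(s_x)=e^{it}s_x$. We identify the normalised traces on $C^*(G)$ with the set $\Tr(G)$ of conjugation-invariant positive-definite functions $\tau$ on $G$ with $\tau(e)=1$. We call $\tau\in\Tr(G)$ \emph{harmonic} if
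\begin{equation}\label{harmonic}
\tau(g)=\frac1{|X|}\sum_{\{x\in X\,:\,g\cdot x=x\}}\tau(g|_x)\quad\text{for all }g\in G.
\end{equation}
The next result is a special case of results in \cite{ln}; see also \cite{blrs}.

\begin{prop}\label{KMSharmonic}
The formula $\phi(s_vu_gs_w^*)=\delta_{v,w}|X|^{-|v|}\tau(g)$ defines an affine homeomorphism $\tau\mapsto\phi$ of the harmonic traces onto the simplex $K(G,X)$ of KMS states of $(\OO(G,X),\sigma)$.
\end{prop}

\begin{proof}
By \cite[Proposition~4.1 and Theorem~7.3(1)]{lrrw}, every KMS state has this form for some $\tau\in\Tr(G)$. Evaluating it on $u_g=\sum_xs_{g\cdot x}u_{g|_x}s_x^*$ gives \eqref{harmonic}. Conversely, let $\tau$ be harmonic and $\beta>\log|X|$. Then \cite[Theorem~5.1]{lrrw} gives a KMS$_\beta$ state of $\TT(G,X)$ whose value on $s_vu_gs_w^*$ is
\[
\delta_{v,w}(1-|X|e^{-\beta})\sum_{k=0}^\infty e^{-\beta(k+|v|)}\sum_{\{y\in X^k\,:\,g\cdot y=y\}}\tau(g|_y)=\delta_{v,w}e^{-\beta|v|}\tau(g).
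\]
As $\beta$ decreases to $\log|X|$, these states converge to a KMS$_{\log|X|}$ state, which factors through $\OO(G,X)$ by \cite[Proposition~7.1]{lrrw}. The bijection is clearly affine and bicontinuous.
\end{proof}

From now on we identify $K(G,X)$ with the harmonic traces. Let $\mu$ be the uniform Bernoulli measure on $X^\N$ and $T$ the shift, and write $\xi(n)=\xi_1\cdots\xi_n$ for $\xi\in X^\N$. Tree automorphisms preserve $\mu$, and adding or deleting a prefix preserves null sets; we discard countably many null sets without comment. We write $G_\xi$ for the stabiliser of $\xi$, $\Fix g$ for the fixed-point set of $g$ in $X^\N$, and
\[
\kappa(g):=\mu(\Fix g).
\]
We often use L\'evy's law: the conditional probability of an event given $\xi(n)$ converges almost everywhere to the indicator function of the event. The following lemma is an elementary form of the correspondence in \cite{nes,ns}.

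\begin{lemma}\label{martingale}
Suppose that $(G,X)$ is a self-similar action.
\begin{enumerate}
\item If $\tau$ is harmonic and $g\in G$, then $\tau_\xi(g):=\lim_n\tau(g|_{\xi(n)})$ exists for almost all $\xi\in\Fix g$, and $\tau(g)=\int_{\Fix g}\tau_\xi(g)\,d\mu(\xi)$.
\item Suppose that $\theta_\xi$ is a normalised positive-definite function on $G_\xi$, depending measurably on $\xi$, and that for almost all $\xi$ we have
\[
\theta_{h\cdot\xi}(hgh^{-1})=\theta_\xi(g)=\theta_{T\xi}(g|_{\xi_1})\quad\text{for }g\in G_\xi,\ h\in G.
\]
Then $g\mapsto\int_{\Fix g}\theta_\xi(g)\,d\mu(\xi)$ is a harmonic trace.
\item The function $\kappa$ is a harmonic trace, and $\kappa(g|_{\xi(n)})\to1$ for almost all $\xi\in\Fix g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $M_n(\xi)=\tau(g|_{\xi(n)})$ if $g$ fixes $\xi(n)$, and $M_n(\xi)=0$ otherwise. By \eqref{harmonic} this is a bounded martingale with $M_0=\tau(g)$, and (1) follows. In (2), the extension of $\theta_\xi$ by zero is positive definite on $G$, and hence so is the integral. The first identity makes the integral conjugation invariant. The second gives \eqref{harmonic}, because $\Fix g$ is the disjoint union of the sets $x\Fix(g|_x)$ over the letters $x$ fixed by $g$. For (3), take $\theta_\xi=1$. When $\tau=\kappa$, $M_n$ is the conditional probability of $\Fix g$, so L\'evy's law applies.
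\end{proof}

\begin{cor}[{\cite{blrs,ns}}]\label{criterion}
The simplex $K(G,X)$ is a point if and only if for every $g\in G$ and almost every $\xi\in\Fix g$ there exists $n$ with $g|_{\xi(n)}=e$.
\end{cor}

\begin{proof}
If the condition holds, then Lemma~\ref{martingale}(1) shows that every harmonic trace equals $\kappa$. If not, apply Lemma~\ref{martingale}(2) to the indicator functions of the subgroups $\{g\in G_\xi:g|_{\xi(n)}=e\text{ for some }n\}$ to get a harmonic trace different from $\kappa$.
\end{proof}

\subsection{Counters}\label{counter}
For an integer $m\geq0$, define an automorphism $t$ of $\{0,1,2,3\}^*$ recursively by
\[
t\cdot(0w)=1w,\qquad t\cdot(1w)=0(t\cdot w),\qquad t\cdot(xw)=x(t^m\cdot w)\quad\text{for }x=2,3.
\]
On $\{0,1\}^*$ this is the odometer, so $t$ has infinite order and generates a self-similar action of $\Z$. We call it the \emph{$m$-counter}. Restricting $t^k$ to $2$ or $3$ multiplies $k$ by $m$, and restricting to $0$ or $1$ halves $k$ when $k$ is even. Bartholdi and Mitrofanov \cite{bm} stored counters in exponents in this way to simulate Minsky machines. We will drive the counters with random input.

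\section{Realising trace simplices at the critical inverse temperature}\label{sec:realise}

\begin{thm}\label{realise}
Suppose that $(W,Z)$ is a self-similar action with $W$ finitely generated, and that $\Lambda$ is a finitely generated subgroup of $W$. Then there are a level-transitive, self-replicating self-similar action $(G,X)$ with $G$ finitely generated, and a surjective homomorphism $\pi:G\to\Lambda$, such that
\[
\phi_\rho(s_vu_gs_w^*)=\delta_{v,w}\,|X|^{-|v|}\,\mu(\Fix g)\,\rho(\pi(g))
\]
defines an affine homeomorphism $\rho\mapsto\phi_\rho$ of $\Tr(\Lambda)$ onto the simplex of KMS states of $(\OO(G,X),\sigma)$.
\end{thm}

The idea is to let an input word drive a reflected random walk on $\N^3$, where $\N=\{0,1,\dots\}$, and to let $\lambda\in\Lambda$ act on the input only while the walk is at the origin. The walk is transient, so this action fixes a set of positive measure. The walk can always return, so $\lambda$ is never forgotten. Walks with different starting points coalesce, so nothing except $\lambda$ is remembered. Most of the work goes into doing this with finitely many generators, and for that we need a perfect group.

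\begin{lemma}\label{perfect}
There exist $N\geq5$, a finitely generated perfect subgroup $P$ of $W^N\rtimes\Alt(N)$, and an injective homomorphism $\iota:W\to P\cap W^N$.
\end{lemma}

\begin{proof}
Write $W/[W,W]=\Z^k\oplus F$ with $F$ finite. Let $\ell_1,\dots,\ell_k:W\to\Z$ be the coordinate homomorphisms, and choose $w_1,\dots,w_k\in W$ lifting the basis of $\Z^k$. Then
\[
w\mapsto\big(w,w_1^{-\ell_1(w)},\dots,w_k^{-\ell_k(w)}\big)
\]
is an injective homomorphism, and the product of the entries maps into $F$. Repeating this tuple $5|F|$ times, with $N=5|F|(k+1)$, gives an embedding $\iota$ of $W$ in
\[
M=\{(g_1,\dots,g_N)\in W^N:g_1\cdots g_N\in[W,W]\}.
\]
Put $P=M\rtimes\Alt(N)$. For $s$ in a finite generating set of $W$ and $i\neq j$, let $d_{ij}(s)\in M$ have $s$ in place $i$, $s^{-1}$ in place $j$, and $e$ elsewhere. Since $[d_{12}(s),d_{13}(s')]=([s,s'],e,\dots,e)$, conjugating by products of the $d_{12}(s)^{\pm1}$ and by $\Alt(N)$ shows that the group generated by $\Alt(N)$ and the $d_{ij}(s)$ contains $[W,W]^N$. The $d_{ij}(s)$ generate $M/[W,W]^N$, so this group is $P$. Finally, $\Alt(N)$ is perfect and all the $d_{ij}(s)$ with the same $s$ are conjugate under it. Thus $d_{12}(s)=d_{13}(s)d_{23}(s)^{-1}$ is a commutator, and $P$ is perfect.
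\end{proof}

Let $I=\{1,\dots,N\}$. As a subgroup of the wreath product, $P$ acts faithfully on $IZ^*$, and $p\cdot(iz)=(p\cdot i)(p|_i\cdot z)$ with $p|_i\in W$. Let $Y_1,Y_2,Y_3$ be copies of $\{0,1,2,3\}$, and take
\[
Y=Y_1\sqcup Y_2\sqcup Y_3,\qquad X=Y\sqcup I\sqcup Z.
\]
We use three kinds of automorphisms of $X^*$.
\begin{itemize}
\item For $j=1,2,3$, $t_j$ applies the generator of the $2$-counter to the subword formed by the letters from $Y_j$, and leaves the other letters alone.
\item An element $w\in W$ acts on the longest prefix lying in $Z^*$, and leaves the rest alone.
\item A \emph{block} in a word is a letter from $I$ together with the maximal run of letters from $Z$ following it. A function $f:Y^*\to P$ acts on each block by $f(u)$, where $u$ is the subword of all letters from $Y$ preceding that block. It leaves the other letters alone.
\end{itemize}
The last rule embeds the group of all functions $Y^*\to P$ in $\Aut X^*$. Write $f^u$ for the function $u'\mapsto f(uu')$. Directly from the definitions, $t_jft_j^{-1}=f\circ t_j^{-1}$, the restrictions of $t_j$ are powers of $t_j$, and for $y\in Y$, $i\in I$, $z\in Z$ we have
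\begin{equation}\label{restr}
f|_y=f^y,\qquad f|_z=f,\qquad f|_i=f\,\big(f(\varnothing)|_i\big),\qquad w|_y=w|_i=e,\qquad w|_z\in W.
\end{equation}
It follows that if $u\in X^*$ ends in a letter from $Y$, and $\bar u$ is its subword of letters from $Y$, then
\begin{equation}\label{restr2}
f|_u=f^{\bar u}.
\end{equation}
For $S\subset Y^*$ and $p\in P$, let $p_S$ be the function equal to $p$ on $S$ and to $e$ elsewhere. Then $(p_S)^u=p_{S^u}$, where $S^u=\{u':uu'\in S\}$.

In each $Y_j$ we regard $2,3$ as opening brackets and $0,1$ as closing brackets. Reading a word from left to right, we match each closing bracket with the latest unmatched opening bracket from the same $Y_j$, if there is one. For $u\in X^*$, let $o_j(u)$ and $c_j(u)$ be the numbers of unmatched opening and closing brackets from $Y_j$, and put $o(u)=(o_1(u),o_2(u),o_3(u))$. Then
\begin{equation}\label{concat}
o_j(uu')=o_j(u')+\max\{o_j(u)-c_j(u'),0\}.
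\end{equation}
Induction on $|u|$ shows that $t_j$ changes only the unmatched closing brackets of $u$ from $Y_j$, that it acts on this binary word of length $c_j(u)$ as the odometer, and that
\begin{equation}\label{trestr}
t_j|_u=\begin{cases}t_j^{2^{o_j(u)}}&\text{if every letter of this binary word is $1$,}\\ e&\text{otherwise.}\end{cases}
\end{equation}
For $a\in\N^3$ and $\lambda\in\Lambda$ we define
\[
L_a=\{u\in Y^*:o(u)=0\text{ and }c_j(u)\geq a_j\text{ for all }j\},\qquad L=L_0,\qquad\lambda[a]=\iota(\lambda)_{L_a}.
\]
Each $L_a$ is nonempty, so $\lambda\mapsto\lambda[a]$ is an injective homomorphism. By \eqref{concat}, $L^u=L_{o(u)}$ for $u\in Y^*$. Since $\varnothing\notin L_a$ for $a\neq0$, \eqref{restr} gives, for $u\in X^*$ and $x\in X$,
\begin{equation}\label{away}
o(u)\neq0\ \Longrightarrow\ \lambda[o(u)]\cdot x=x\ \text{ and }\ \lambda[o(u)]|_x=\lambda[o(ux)].
\end{equation}

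The next lemma provides finite generation. It uses commutators to compute intersections, a device familiar from Barrington's theorem \cite{bar}.

\begin{lemma}\label{fg}
Put $E_j=\{u\in Y^*:t_j|_u\neq e\}$ and $D_j=L\cap E_j$. Let $G_1$ be generated by $W$, the $t_j$, and the $p_{D_j}$ for $p\in P$. Let $G_2$ be generated by $G_1$ and the $\lambda[0]$ for $\lambda\in\Lambda$. Then $G_1$ and $G_2$ are finitely generated and self-similar.
\end{lemma}

\begin{proof}
Both groups are finitely generated because $W$, $P$ and $\Lambda$ are. Let $\RR$ be the family of sets $S\subset Y^*$ such that $p_S\in G_1$ for all $p\in P$. Since $[p_S,p'_{S'}]=[p,p']_{S\cap S'}$ and $P$ is perfect, $\RR$ is closed under intersections. Since $p_{S\setminus S'}=p_S(p_{S\cap S'})^{-1}$ and $p_{S\cup S'}=p_{S\setminus S'}p_{S'}$, it is closed under differences and unions. It contains $D_j$ and, since $L$ is invariant under $t_j$, it contains $D_j':=t_j^{-1}D_j=L\cap t_j^{-1}E_j$.

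The odometer moves every nonempty binary word, so \eqref{trestr} gives $E_j\cap t_j^{-1}E_j=\{u:c_j(u)=0\}$. Hence for $y\in Y_j$ we have
\begin{equation}\label{Ly}
L^y=\begin{cases}L&\text{if $y$ is a closing bracket,}\\ L\setminus(D_j\cap D_j')&\text{if $y$ is an opening bracket.}\end{cases}
\end{equation}
Next, $E_k^y=E_k$ if $y\notin Y_k$ or $y$ is the letter $1$ of $Y_k$, and $E_k^y$ is empty if $y$ is the letter $0$ of $Y_k$. If $y$ is an opening bracket of $Y_k$, then $t_k|_{yu}=t_k|_{t_k\cdot u}\,t_k|_u$ is a product of nonnegative powers of $t_k$, so $E_k^y=E_k\cup t_k^{-1}E_k$. Thus $D_k^y=L^y\cap E_k^y$ is empty, or $D_k$, or $D_k\cup D_k'$, possibly with $D_j\cap D_j'$ removed. In every case $D_k^y\in\RR$. Now \eqref{restr} shows that $G_1$ is self-similar. By \eqref{restr} and \eqref{Ly}, $\lambda[0]|_x\in\lambda[0]G_1$ for all $x\in X$, so $G_2$ is self-similar too.
\end{proof}

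\begin{lemma}\label{walk}
For almost every $\xi\in X^\N$ and every $u\in X^*$, the following hold for all sufficiently large $n$:
\[
\textup{(a)}\ \ o(u\xi(n))=o(\xi(n));\qquad\textup{(b)}\ \ t_j|_{\xi(n)}=e\ \text{ for all $j$};\qquad\textup{(c)}\ \ o(\xi(n))\neq0.
\]
\end{lemma}

\begin{proof}
The number of closing minus the number of opening brackets from $Y_j$ in $\xi(n)$ is a lazy simple random walk on $\Z$, and $c_j(\xi(n))$ is its running maximum. So $c_j(\xi(n))\to\infty$ almost surely, and (a) follows from \eqref{concat}. Given the positions of the opening and closing brackets, the values of the closing brackets are independent and uniform in $\{0,1\}$. Thus almost surely some unmatched closing bracket from $Y_j$ is $0$, and (b) follows from \eqref{trestr}.

The process $o(\xi(n))$ is a Markov chain on $\N^3$. For each $j$, a step raises the $j$th coordinate by one with probability $2/|X|$, and with the same probability lowers it by one unless it is zero; otherwise nothing changes. This chain has the same law as the image of a lazy simple random walk on $\Z^3$ under the map which applies $k\mapsto\max\{k,-1-k\}$ to each coordinate. The origin has eight preimages, so (c) follows from transience of simple random walk on $\Z^3$.
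\end{proof}

Let $\GG$ be the set of $g\in\Aut X^*$ for which there exists $\pi(g)\in\Lambda$, necessarily unique, such that for almost every $\xi$,
\begin{equation}\label{asymp}
g|_{\xi(n)}=\pi(g)[o(\xi(n))]\quad\text{for all sufficiently large }n.
\end{equation}

\begin{lemma}\label{group}
The set $\GG$ is a group containing $G_2$, and $\pi:\GG\to\Lambda$ is a homomorphism with $\pi(\lambda[0])=\lambda$. For $g\in\GG$ and $x\in X$ we have $g|_x\in\GG$ and $\pi(g|_x)=\pi(g)$.
\end{lemma}

\begin{proof}
Let $g\in\GG$. By Lemma~\ref{walk}(c) and \eqref{away}, for almost every $\xi$ the sequences $g\cdot\xi$ and $\xi$ differ in finitely many places. Applying Lemma~\ref{walk}(a) to a common tail gives $o(g\cdot\xi(n))=o(\xi(n))$ for large $n$. Since $g$ preserves $\mu$, \eqref{cocycle} now shows that $\GG$ is a group and $\pi$ is a homomorphism. The assertion about $g|_x$ follows from Lemma~\ref{walk}(a) with $u=x$.

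For almost every $\xi$ we can choose a prefix $u=\xi(n_0)$, ending in a letter from $Y$, such that (b) and (c) hold for all $n\geq n_0$. Then $w|_u=e$ for $w\in W$, and $t_j|_u=e$. Hence $E_j^{\bar u}$ is empty, and $p_{D_j}|_u=e$ by \eqref{restr2}. So $G_1\subset\ker\pi$. Also $\lambda[0]|_u=\lambda[o(u)]$ by \eqref{restr2}, and then \eqref{away} gives $\lambda[0]|_{\xi(n)}=\lambda[o(\xi(n))]$ for all $n\geq n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realise}]
We first enlarge $G_2$. List $X$ as $x_0,\dots,x_{|X|-1}$, and let $\alpha$ be the odometer: $\alpha\cdot(x_kw)=x_{k+1}w$ for $k<|X|-1$, and $\alpha\cdot(x_{|X|-1}w)=x_0(\alpha\cdot w)$. For $g$ in a finite generating set of $G_2$, define $\hat g$ by
\[
\hat g\cdot(x_0w)=x_0(\hat g\cdot w),\qquad\hat g\cdot(xw)=x(g\cdot w)\quad\text{for }x\neq x_0.
\]
Let $G$ be generated by $G_2$, $\alpha$ and the $\hat g$. It is finitely generated and self-similar, and it is level-transitive because $\alpha$ is. The elements $\alpha^{|X|}$, $\hat g$ and $\alpha^{-1}\hat g\alpha$ fix $x_0$, with restrictions $\alpha$, $\hat g$ and $g$, so $G$ is self-replicating. Almost every $\xi$ has a prefix on which $\alpha$ restricts to $e$, and one on which $\hat g$ restricts to $g$. So Lemma~\ref{walk}(a) gives $G\subset\GG$. We restrict $\pi$ to $G$, where it is still surjective. Each $\lambda[a]$ is the restriction of $\lambda[0]$ to a word of opening brackets, so $\lambda[a]\in G$ and $\pi(\lambda[a])=\lambda$.

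For $\rho\in\Tr(\Lambda)$, the pointwise product $\tau_\rho=\kappa\cdot(\rho\circ\pi)$ is a trace on $G$. It is harmonic because $\kappa$ is harmonic and $\pi(g|_x)=\pi(g)$. The map $\rho\mapsto\tau_\rho$ is affine and continuous, so by compactness and Proposition~\ref{KMSharmonic} it suffices to show that it is a bijection onto the harmonic traces.

By Lemma~\ref{walk}(c) and \eqref{away}, for almost every $\xi$ there exists $n_0$ such that, for all $\lambda\in\Lambda$ and $n\geq0$,
\begin{equation}\label{tail}
\lambda[o(\xi(n_0))]\text{ fixes }\eta:=T^{n_0}\xi,\quad\text{and}\quad\lambda[o(\xi(n_0))]\big|_{\eta(n)}=\lambda[o(\xi(n_0+n))].
\end{equation}
There are countably many possible prefixes $\xi(n_0)$, so there exists $a$ with $\kappa(\lambda[a])>0$ for all $\lambda$. Since $\tau_\rho(\lambda[a])=\kappa(\lambda[a])\rho(\lambda)$, the map is injective.

Now let $\tau$ be any harmonic trace. By \eqref{tail} and Lemma~\ref{martingale}(1),
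\[
\rho_\xi(\lambda):=\lim_{n\to\infty}\tau\big(\lambda[o(\xi(n))]\big)
\]
exists for almost every $\xi$ and all $\lambda$. As a pointwise limit of traces, $\rho_\xi$ belongs to $\Tr(\Lambda)$. Lemma~\ref{walk}(a) gives $\rho_{T\xi}=\rho_\xi$ almost everywhere. Since $T$ is ergodic, $\rho_\xi$ is almost everywhere equal to a single trace $\rho$. Finally, Lemma~\ref{martingale}(1) and \eqref{asymp} give
\[
\tau(g)=\int_{\Fix g}\rho_\xi(\pi(g))\,d\mu(\xi)=\kappa(g)\rho(\pi(g)),
\]
so $\tau=\tau_\rho$.
\end{proof}

\begin{cor}\label{shapes}
Each of the following is $K(G,X)$ for a finitely generated, level-transitive, self-replicating action: the simplex with $n$ extreme points, for any $n\geq1$; the probability measures on $\T^d$; and $\Tr(\Lambda)$ for any finitely generated subgroup $\Lambda$ of $GL_d(\Z)$.
\end{cor}

\begin{proof}
The group $\Z/n\Z$ acts self-similarly by permuting first letters. The group $\Z^d\rtimes GL_d(\Z)$ acts faithfully on a regular rooted tree by automorphisms with finitely many restrictions \cite{bs}, and hence lies in a finitely generated self-similar group. Apply Theorem~\ref{realise} to $\Z/n\Z$, $\Z^d$ and $\Lambda$.
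\end{proof}

A finitely generated self-similar action is specified by a \emph{finite recursion}: for each generator $g$ and letter $x$, one gives $g\cdot x$ and a word in the generators and their inverses representing $g|_x$.

\begin{cor}\label{undecidable}
No algorithm decides from a finite recursion whether $(\OO(G,X),\sigma)$ has a unique KMS state, even for level-transitive, self-replicating actions.
\end{cor}

\begin{proof}
By \cite[Theorem~A$''$]{bm} there is a finitely generated self-similar group $W$ with undecidable word problem. Fix $W$, $P$, $\iota$ and a finite recursion for $G_1$; none of these depends on $\Lambda$. Given a word representing $\lambda\in W$, take $\Lambda=\langle\lambda\rangle$. The extra generator $\lambda[0]$ of $G_2$ fixes every letter, because $\iota(\lambda)\in W^N$. By \eqref{restr} and \eqref{Ly}, its restrictions to letters are
\[
\lambda[0],\qquad\lambda[0]\big(\iota(\lambda)_{D_j\cap D'_j}\big)^{-1},\qquad\lambda[0]\big(\iota(\lambda)|_i\big).
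\]
The maps $\lambda\mapsto\iota(\lambda)_{D_j\cap D_j'}$ and $\lambda\mapsto\iota(\lambda)|_i$ are fixed homomorphisms from $W$ to $G_1$, so they can be computed on words. Hence we can compute a finite recursion for $G_2$, and then one for $G$. By Theorem~\ref{realise}, $K(G,X)$ is a point if and only if $\lambda=e$.
\end{proof}

\section{Parametrisation of KMS states for actions of $\Z^d$}\label{sec:abelian}

Let $(\Z^d,X)$ be a self-similar action. The stabiliser $H_x$ of a letter $x$ has index at most $|X|$, and $g\mapsto g|_x$ is a homomorphism from $H_x$ to $\Z^d$. It therefore extends to a matrix $A_x\in M_d(\Q)$, whose denominators involve only primes $p\leq|X|$. Commutativity and \eqref{cocycle} give $A_{g\cdot x}=A_x$. For $w\in X^n$ put $A_w=A_{w_n}\cdots A_{w_1}$, so that $g|_w=A_wg$ whenever $g$ fixes $w$. Define
\[
Q_\xi=\{q\in\Q^d:A_{\xi(n)}q\in H_{\xi_{n+1}}\text{ for all large }n\},\qquad h(q)=\mu\{\xi:q\in Q_\xi\}.
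\]
Thus $Q_\xi$ is the group of those $q$ for which some $A_{\xi(n)}q$ lies in $\Z^d$ and fixes $T^n\xi$. Let $\Sigma$ be the compact convex set of normalised positive-definite functions $f$ on the discrete group $\Q^d$ such that
\[
f=\frac1{|X|}\sum_{x\in X}f\circ A_x\qquad\text{and}\qquad|f|\leq h.
\]
The first condition says that $f$ is the Fourier transform of a stationary probability measure on the dual of $\Q^d$.

We call a subspace $V\subset\Q^d$ \emph{invariant} if $A_xV\subset V$ for all $x$. For such $V$ and a prime $p$, put $V_p=V\otimes\Q_p$, and let $U_p$ be the subspace of vectors $v\in V_p$ for which $\{A_wv:w\in X^*\}$ is bounded. Let $a_n(\xi)$ be the norm of the operator induced by $A_{\xi(n)}$ on $V_p/U_p$, with $a_n=0$ if $U_p=V_p$. By Kingman's subadditive ergodic theorem, the \emph{Lyapunov exponent}
\[
\gamma_p(V)=\lim_{n\to\infty}\tfrac1n\log a_n(\xi)\in[-\infty,\infty)
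\]
exists and is constant almost everywhere. For $p>|X|$ we have $U_p=V_p$, so $\gamma_p(V)=-\infty$.

\begin{thm}\label{abelian}
Suppose that $(\Z^d,X)$ is a self-similar action.
\begin{enumerate}
\item There is an affine homeomorphism $f\mapsto\tau_f$ of $\Sigma$ onto $K(\Z^d,X)$ such that
\begin{equation}\label{tauf}
\tau_f(g)=\lim_{n\to\infty}|X|^{-n}\sum_{\{w\in X^n\,:\,g\cdot w=w\}}f(A_wg).
\end{equation}
\item There is more than one KMS state if and only if there is an invariant subspace $V\subset\Q^d$ such that $A_wV\neq0$ for all $w\in X^*$, and $\gamma_p(V)<0$ for all primes $p\leq|X|$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{abelian}\,(1)]
We use Furstenberg's decomposition of a stationary measure into limit measures, on the Fourier side. For $f\in\Sigma$ and $q\in\Q^d$, the bounded martingale $f(A_{\xi(n)}q)$ converges almost everywhere to some $f_\xi(q)$. The functions $f_\xi$ are positive definite, $f=\int f_\xi\,d\mu$, and $f_{x\xi}=f_\xi\circ A_x$. Since $Q_{x\xi}$ is the preimage of $Q_\xi$ under $A_x$, the number $h(A_{\xi(n)}q)$ is the conditional probability that $q\in Q_\xi$. So L\'evy's law and $|f|\leq h$ imply that $f_\xi$ vanishes off $Q_\xi$.

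Since $A_{g\cdot w}=A_w$, we have $f_{g\cdot\xi}=f_\xi$. Thus Lemma~\ref{martingale}(2) shows that $\tau_f(g):=\int_{\Fix g}f_\xi(g)\,d\mu$ is a harmonic trace. The $n$th term in \eqref{tauf} is the integral of $f_\xi(g)$ over $F_n=\{\xi:g\cdot\xi(n)=\xi(n)\}$. It therefore differs from $\tau_f(g)$ by at most $\mu(F_n)-\kappa(g)$, which tends to zero. So \eqref{tauf} holds uniformly in $f$, and $f\mapsto\tau_f$ is affine and continuous.

Taking $n=0$ gives $|\tau_f(g)-f(g)|\leq1-\kappa(g)$. By Lemma~\ref{martingale}(3), for almost every $\xi$ we thus have
\[
f_\xi(q)=\lim_{n\to\infty}\tau_f(A_{\xi(n)}q)\quad\text{for all }q\in Q_\xi.
\]
So $\tau_f$ determines the $f_\xi$, and hence $f$.

For surjectivity, let $\tau$ be harmonic. Define $\theta_\xi(q)=\lim_n\tau(A_{\xi(n)}q)$ for $q\in Q_\xi$, and $\theta_\xi(q)=0$ otherwise. The limit exists almost everywhere by Lemma~\ref{martingale}(1). Each $\theta_\xi$ is positive definite and $\theta_{x\xi}=\theta_\xi\circ A_x$, so $f:=\int\theta_\xi\,d\mu$ belongs to $\Sigma$. The conditional expectation of $\theta_\xi(q)$ given $\xi(n)$ is $f(A_{\xi(n)}q)$, so $f_\xi=\theta_\xi$ almost everywhere. Lemma~\ref{martingale}(1) now gives $\tau_f=\tau$. Since $\Sigma$ is compact, the map is a homeomorphism.
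\end{proof}

For part (2) we need two lemmas. The last step in the proof of the first is a $p$-adic version of an observation of Bougerol and Picard \cite{bp}.

\begin{lemma}\label{lyap}
Let $V$ be invariant and $p$ prime. Then $\gamma_p(V)<0$ if and only if, for every $v\in V$, the sequence $v_n=A_{\xi(n)}v$ is almost surely bounded in $V_p$.
\end{lemma}

\begin{proof}
Fix an ultrametric norm on $V_p$, and suppose $\gamma_p(V)<0$. On $U_p$, the formula $\|u\|'=\sup_w\|A_wu\|$ defines an ultrametric norm which no $A_x$ increases. Choose a complement of $U_p$, and write $v_n=u_n+v_n'$ accordingly. Almost surely $v_n'\to0$. There is a constant $C$ with $\|u_{n+1}\|'\leq\max\{\|u_n\|',C\|v_n'\|\}$, so $v_n$ is bounded.

Conversely, suppose the sequences are almost surely bounded. Fix $v$ and $R\in\N$, and consider the event $B=\{\sup_n\|v_n\|\leq R\}$. If $\|A_wv_n\|>R$, then the conditional probability of $B$ given $\xi(n)$ is at most $1-|X|^{-|w|}$. By L\'evy's law, for almost every $\xi\in B$ and each $w$ we therefore have $\|A_wv_n\|\leq R$ for large $n$. So all cluster points of $v_n$ lie in $U_p$, and by local compactness $v_n\to0$ in $V_p/U_p$. Letting $R$ vary and $v$ run through a basis, we get $a_n\to0$ almost surely.

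Choose $N\geq1$ such that $\Omega=\{\xi:a_n(\xi)\leq\frac12\text{ for all }n\geq N\}$ has positive measure. For $\xi\in\Omega$, let $0=n_0<n_1<\cdots$ be the multiples of $N$ with $T^{n_j}\xi\in\Omega$. By the ergodic theorem, $n_j/j\to N/\mu(\Omega)$ almost surely. Submultiplicativity gives $a_{n_j}(\xi)\leq2^{-j}$, so $\gamma_p(V)\leq-\mu(\Omega)N^{-1}\log2<0$.
\end{proof}

Let $V_\xi$ be the subspace of those $q\in\Q^d$ for which the vectors $A_{\xi(n)}q$, $n\geq0$, have a common denominator. Then $V_{x\xi}$ is the preimage of $V_\xi$ under $A_x$. Hence
\[
V_*=\{q\in\Q^d:q\in V_\xi\text{ for almost every }\xi\}
\]
is an invariant subspace.

\begin{lemma}\label{absorb}
For almost every $\xi$ and every $q\in V_\xi$, we have $A_{\xi(n)}q\in V_*$ for all large $n$.
\end{lemma}

\begin{proof}
Choose a nonempty word $w_0$ for which $A_{w_0}$ has minimal rank, and let $J_0$ be its range. By minimality every $A_w$ is injective on $J_0$. If $w$ ends in $w_0$, then $A_w$ has range in $J_0$, and so restricts to an automorphism of $J_0$. Define a probability distribution on the countable set of subspaces $J\subset J_0$ by $m(J)=\mu\{\xi:V_\xi\cap J_0=J\}$. When $\xi(n)$ ends in $w_0$, the conditional probability that $V_\xi\cap J_0=J$ is $m(A_{\xi(n)}J)$. Almost surely there are infinitely many such $n$. Applying L\'evy's law to some $J$ with $m(J)>0$, we find $\sup m=1$. Thus $m(J_1)=1$ for some $J_1$, and $J_1\subset V_*$. Now if $q\in V_\xi$ and $\xi(n)$ ends in $w_0$, then almost surely $A_{\xi(n)}q\in V_{T^n\xi}\cap J_0=J_1$. Since $V_*$ is invariant, the result follows.
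\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}\,(2)]
Suppose there is more than one KMS state. By Corollary~\ref{criterion} there are $g\in\Z^d$ and a set of $\xi\in\Fix g$ of positive measure on which $A_{\xi(n)}g$ is never zero. For these $\xi$ we have $g\in V_\xi$, so by Lemma~\ref{absorb} almost surely $A_{\xi(n)}g\in V_*$ for large $n$. Every word occurs infinitely often in almost every $\xi$, so no $A_w$ vanishes on $V_*$. Lemma~\ref{lyap} gives $\gamma_p(V_*)<0$ for all $p$.

Conversely, suppose $V$ has the stated properties. Choose $w_0$ minimising $\dim A_{w_0}V$, and a nonzero $q\in A_{w_0}V$. Then $A_wq\neq0$ for all $w$. By Lemma~\ref{lyap}, the sequence $A_{\xi(n)}q$ is almost surely $p$-adically bounded for each $p\leq|X|$. The $A_x$ are integral at all other primes, so the sequence almost surely has a common denominator. Hence some nonzero integer multiple $g$ of $q$ satisfies, with positive probability, $A_{\xi(n)}g\in\bigcap_xH_x$ for all $n\geq0$. Such $\xi$ are fixed by $g$, and $g|_{\xi(n)}=A_{\xi(n)}g$ is never zero. So Corollary~\ref{criterion} gives more than one KMS state.
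\end{proof}

For $d=1$ everything is explicit. For a subgroup $\Gamma$ of $\Q^\times$, let $M(\Gamma)$ be the set of probability measures $\nu$ on $\T$ whose Fourier coefficients satisfy $\hat\nu(k)=\hat\nu(k')$ whenever $k,k'\in\Z$ and $k'\in\Gamma k$. If $\Gamma$ is generated by integers $m_i$, then $M(\Gamma)$ consists of the measures invariant under all the maps $z\mapsto z^{m_i}$.

\begin{cor}\label{cyclic}
Suppose that $(\Z,X)$ is a self-similar action, and put $R=\prod_{x\in X}A_x\in\Q$. There is more than one KMS state if and only if $R$ is a nonzero integer which is divisible by every prime dividing the denominator of some $A_x$. In that case, let $\Gamma$ be the group generated by the $A_x$, and write $\bigcap_xH_x=D\Z$. Then there is an affine homeomorphism $\nu\mapsto\tau_\nu$ of $M(\Gamma)$ onto $K(\Z,X)$ such that $\tau_\nu$ vanishes off $D\Z$ and
\[
\tau_\nu(Dk)=\kappa(Dk)\,\hat\nu(k)\quad\text{for }k\in\Z.
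\]
\end{cor}

\begin{proof}
In Theorem~\ref{abelian}(2) we must have $V=\Q$ and all $A_x\neq0$. If every $A_x$ is $p$-integral, then $\gamma_p(\Q)=-\infty$. Otherwise $U_p=0$, and $\gamma_p(\Q)=|X|^{-1}\log|R|_p$ by the law of large numbers. This gives the criterion.

Suppose it holds. If $p$ divides $R$, then $|A_{\xi(n)}|_p\to0$ almost surely. If not, then the $A_x$ are $p$-integral and their product is a $p$-adic unit, so each is a unit. Since every letter occurs infinitely often, $Q_\xi=Q:=D\Z[1/R]$ almost surely. So $h$ is the indicator function of $Q$, and $\Gamma Q=Q$.

For $f\in\Sigma$, the limit $f_\xi$ is unchanged by finite permutations of the letters of $\xi$. As in the usual proof of the Choquet-Deny theorem, the Hewitt-Savage zero-one law gives $f_\xi=f$ almost surely. Hence $f=f\circ A_x$ for all $x$, and $\tau_f=\kappa f$ on $\Z$. So $\Sigma$ consists exactly of the $\Gamma$-invariant normalised positive-definite functions on $Q$, extended by zero. The formula $\hat\nu(k)=f(Dk)$ identifies these with $M(\Gamma)$: since $R\in\Gamma$, the inverse is given by $f(Dq)=\hat\nu(R^nq)$ for $q\in\Z[1/R]$ and $n$ large.
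\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Counters}\label{counterKMS}
For the $m$-counter of \S\ref{counter}, the numbers $A_x$ are $\frac12,\frac12,m,m$. So $R=m^2/4$ and $D=2$. By Corollary~\ref{cyclic}, there is more than one KMS state exactly when $m$ is a positive multiple of $4$. The harmonic traces are then $t^k\mapsto\kappa(t^k)\hat\nu(k)$, where $\nu$ runs through the probability measures on $\T$ invariant under $z\mapsto z^2$ and $z\mapsto z^m$.

\subsection{Deformations of the basilica group}
Let $X=\{x,y\}$ and $m\geq0$. Let $B_m$ be the group generated by the automorphisms $a$ and $b$ of $X^*$ which satisfy
\begin{alignat*}{2}
a\cdot(xw)&=y(b\cdot w),&\qquad a\cdot(yw)&=xw,\\
b\cdot(xw)&=x(a\cdot w),&\qquad b\cdot(yw)&=y(b^m\cdot w).
\end{alignat*}
The group $B_0$ is the basilica group, whose KMS state is computed in \cite[\S8.3]{lrrw}. The elements $b$ and $a^2$ fix $x$, with restrictions $a$ and $b$, so each $(B_m,X)$ is self-replicating and level-transitive.

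\begin{prop}\label{basilica}
If $m$ is not a positive multiple of $4$, then $(\OO(B_m,X),\sigma)$ has a unique KMS state. If $m$ is a positive multiple of $4$, then there is an affine homeomorphism $\nu\mapsto\phi_\nu$ from the probability measures on $\T$ invariant under $z\mapsto z^2$ and $z\mapsto z^m$ onto $K(B_m,X)$, and $\phi_\nu(u_{b^k})=\kappa(b^k)\hat\nu(k)$.
\end{prop}

\begin{proof}
Let $C=\{xy,xx,y\}$. Every $\xi\in X^\N$ is uniquely a concatenation of words from $C$, and we write $\xi[n]$ for the prefix made of the first $n$ of them. Every finite word ending in $y$ lies in $C^*$. We have
\[
b\cdot(xyw)=xxw,\qquad b\cdot(xxw)=xy(b\cdot w),\qquad b\cdot(yw)=y(b^m\cdot w).
\]
So the substitution $0\mapsto xy$, $1\mapsto xx$, $2,3\mapsto y$ carries the action and the restrictions of the generator $t$ of the $m$-counter to those of $b$. It preserves the Bernoulli measures, and $t^k$ fixes a sequence if and only if $b^k$ fixes its image. In particular $H=\langle b\rangle$ is infinite cyclic, and we identify it with $\langle t\rangle$. By \S\ref{counterKMS} and compactness, it suffices to show that restriction to $H$ is a bijection from $K(B_m,X)$ onto the harmonic traces of the $m$-counter.

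We claim that for each $g\in B_m$ and almost every $\xi$,
\begin{equation}\label{sync}
g\cdot\xi[n]\in C^*\quad\text{and}\quad g|_{\xi[n]}\in H\qquad\text{for all large }n.
\end{equation}
If this holds for one $n$, then it holds for all larger $n$. It is clear for $g=b$. For $g=a$, take a prefix $xw$ or $yw$ of $\xi$ with $w$ ending in $yy$. The last factor of $w\in C^*$ is $y$, so $b\cdot w$ also ends in $y$. Hence $a\cdot(xw)=y(b\cdot w)$ and $a\cdot(yw)=xw$ lie in $C^*$, and the restrictions $b|_w$ and $e$ lie in $H$. By \eqref{cocycle} and invariance of $\mu$, property \eqref{sync} passes to products and inverses. This proves the claim.

Let $\tau\in K(B_m,X)$. Since $a^2$ fixes both letters with restriction $b$, applying \eqref{harmonic} twice gives $\tau(b^k)=\frac12\tau(b^{mk})+\frac12\tau(b^{k/2})$, where the last term is omitted for odd $k$. This is \eqref{harmonic} for the $m$-counter. Lemma~\ref{martingale}(1) and \eqref{sync} show that $\tau$ is determined by its restriction to $H$.

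Conversely, let $\tau_0$ be a harmonic trace of the $m$-counter. By \eqref{sync} and Lemma~\ref{martingale}(1) for the counter, $\theta_\xi(g):=\lim_n\tau_0(g|_{\xi[n]})$ exists for almost every $\xi$ and every $g\in B_m$ fixing $\xi$. As a limit of positive-definite functions, $\theta_\xi$ is positive definite. Computing the limits along prefixes ending in $y$ gives $\theta_\xi(g)=\theta_{T\xi}(g|_{\xi_1})$. For $h\in B_m$ and $w=\xi[n]$ with $n$ large, the word $h\cdot w$ is a prefix of $h\cdot\xi$ lying in $C^*$, and
\[
(hgh^{-1})|_{h\cdot w}=h|_w\,g|_w\,(h|_w)^{-1}=g|_w
\]
because $H$ is abelian. So $\theta_{h\cdot\xi}(hgh^{-1})=\theta_\xi(g)$. Lemma~\ref{martingale}(2) now gives a harmonic trace on $B_m$, and by Lemma~\ref{martingale}(1) for the counter it restricts to $\tau_0$.
\end{proof}

\begin{example}
Take $m=4$, and let $k\neq0$ have $2$-adic valuation $j$. As long as $b^k$ fixes $\xi[n]$, the valuation of the exponent of $b^k|_{\xi[n]}$ follows a random walk starting at $j$, with equally likely steps $-1$ and $+2$. The element $b^k$ fixes $\xi$ exactly when this walk never reaches $-1$. The probability of ever descending one level is the least positive root $s=(\sqrt5-1)/2$ of $s=\frac12+\frac12s^3$. Thus
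\[
\phi_\nu(u_{b^k})=\Big(1-\Big(\frac{\sqrt5-1}{2}\Big)^{j+1}\Big)\hat\nu(k).
\]
In particular, $\Fix b$ has measure $(3-\sqrt5)/2$. It is nowhere dense, since $b|_{\xi[n]}\neq e$ for $\xi\in\Fix b$. This gives a two-generator example on two letters of the kind whose existence was left open in \cite{blrs}.

Here $K(B_4,X)$ is the simplex of invariant measures for $z\mapsto z^2$. The measures on periodic orbits are dense in it \cite{sig}, so it is the Poulsen simplex. By \cite{los}, every metrisable Choquet simplex is affinely homeomorphic to a closed face of $K(B_4,X)$.
\end{example}

\begin{example}
Take $m=12$. The numbers $2$ and $12$ generate the same subgroup of $\Q^\times$ as $2$ and $3$. So $K(B_{12},X)$ is the simplex of measures invariant under both $z\mapsto z^2$ and $z\mapsto z^3$, and the formula of the previous example still holds. Furstenberg's $\times2,\times3$ conjecture is therefore equivalent to the statement that every extremal KMS state of $(\OO(B_{12},X),\sigma)$ comes from Lebesgue measure or from a finitely supported measure. Laca and Warren \cite{lw} found a different link between KMS states and conjectures of this type, for systems arising from number fields.
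\end{example}

\begin{thebibliography}{99}

\bibitem{ae} M. Ab\'ert and G. Elek, \emph{Non-abelian free groups admit non-essentially free actions on rooted trees}, arXiv:0707.0970.

\bibitem{bar} D.A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. \textbf{38} (1989), 150--164.

\bibitem{bm} L. Bartholdi and I. Mitrofanov, \emph{The word and order problems for self-similar and automata groups}, Groups Geom. Dyn. \textbf{14} (2020); arXiv:1710.10109.

\bibitem{bp} P. Bougerol and N. Picard, \emph{Strict stationarity of generalized autoregressive processes}, Ann. Probab. \textbf{20} (1992), 1714--1730.

\bibitem{blrs} N. Brownlowe, N.S. Larsen, J. Ramagge and N. Stammeier, \emph{$C^*$-algebras of right LCM monoids and their equilibrium states}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1902.02674.

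\bibitem{bs} A.M. Brunner and S. Sidki, \emph{The generation of $GL(n,\Z)$ by finite state automata}, Internat. J. Algebra Comput. \textbf{8} (1998), 127--139.

\bibitem{gl} M. Gr\"oger and O. Lukina, \emph{Measures and stabilizers of group Cantor actions}, arXiv:1911.00680.

\bibitem{ln} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{lrrw} M. Laca, I. Raeburn, J. Ramagge and M.F. Whittaker, \emph{Equilibrium states on the Cuntz-Pimsner algebras of self-similar actions}, J. Funct. Anal. \textbf{266} (2014); arXiv:1301.4722.

\bibitem{lw} M. Laca and J.M. Warren, \emph{Phase transitions on $C^*$-algebras arising from number fields and the generalized Furstenberg conjecture}, arXiv:1801.07802.

\bibitem{los} J. Lindenstrauss, G. Olsen and Y. Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier (Grenoble) \textbf{28} (1978), 91--114.

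\bibitem{ms} A. Miller and E. Scarparo, \emph{Invariant measures and traces on groupoid $C^*$-algebras}, arXiv:2603.04020.

\bibitem{nek} V. Nekrashevych, \emph{$C^*$-algebras and self-similar groups}, J. Reine Angew. Math. \textbf{630} (2009), 59--123.

\bibitem{nes} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013), 513--530.

\bibitem{ns} S. Neshveyev and N. Stammeier, \emph{The groupoid approach to equilibrium states on right LCM semigroup $C^*$-algebras}, J. London Math. Soc. \textbf{105} (2022); arXiv:1912.03141.

\bibitem{sig} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. \textbf{190} (1974), 285--299.

\bibitem{yos} K. Yoshida, \emph{A von Neumann algebraic approach to self-similar group actions}, arXiv:1905.03986.

\end{thebibliography}

\end{document}
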